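\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}_\sigma}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Short proofs for a nonlocal free boundary problem]
{Short proofs of blow-up and planar flatness for a nonlocal free boundary problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35R35, 49Q20}
\keywords{Fractional perimeter, minimizing pairs, blow-up, classification of cones}

\begin{abstract}
Dipierro, Savin and Valdinoci studied the minimizers of a fractional Dirichlet
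energy plus the fractional perimeter of the positivity set. We give short proofs
of their four main theorems: the energy bound, the convergence of minimizers,
the existence of blow-up cones and the classification of cones in the plane.

Their glueing estimates are replaced by a convexity inequality that requires no
prior control of the energy, and no Euler--Lagrange equation or maximum
principle is used. In the plane we obtain flatness for all entire minimizers,
without assuming homogeneity or continuity.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the free boundary problem introduced by Dipierro, Savin and
Valdinoci in~\cite{DSV}, in which both the bulk energy and the interface energy
are nonlocal. For $\alpha\in(0,1)$ and $w:\R^n\to\R$, let
\[
\cD_\alpha(w,B_R):=\iint_{\R^{2n}\setminus(B_R^c)^2}
\frac{|w(x)-w(y)|^2}{|x-y|^{n+2\alpha}}\,dx\,dy .
\]
Fix $s,\sigma\in(0,1)$. The fractional perimeter of~\cite{CRS} and the
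interaction of two disjoint sets are
\[
\Per(E,B_R):=\tfrac12\,\cD_{\sigma/2}(\chi_E,B_R),\qquad
\cL(A,B):=\iint_{A\times B}\frac{dx\,dy}{|x-y|^{n+\sigma}},
\]
and the functional is
\[
\cF_R(u,E):=\cD_s(u,B_R)+\Per(E,B_R).
\]
A pair $(u,E)$ is \emph{admissible} if $u\ge0$ a.e.\ in $E$ and $u\le0$ a.e.\
in $E^c$. It is \emph{minimizing in $B_R$} if, in addition, $\cF_R(u,E)$ is
finite and is least among the admissible pairs that agree with $(u,E)$ outside
$B_R$. In that case it is minimizing in every smaller ball, and
\begin{equation}\label{scal}
u_r(x):=r^{-\gamma}u(rx),\qquad E_r:=r^{-1}E,\qquad\text{with }
\gamma:=s-\frac\sigma2,
\end{equation}
is minimizing in $B_{R/r}$, because
$\cF_{R/r}(u_r,E_r)=r^{\sigma-n}\cF_R(u,E)$.

Local ancestors of this problem are found in~\cite{ACF,ACKS}. The case of the
classical Dirichlet integral is treated in~\cite{CSV}, that of the classical
perimeter in~\cite[Chapter~6]{L}, and the one-phase case in~\cite{DV}.
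\medskip

The main results of~\cite{DSV} are its Theorems~1.1--1.4. They form a chain
which shows that minimizers blow up to cones and that planar cones are flat.
We prove all four, with the same numbering, and use no result of~\cite{DSV}.

\begin{theorem}[Energy bound]\label{T1}
If $(u,E)$ is minimizing in $B_{2R}$, then
\[
\cF_R(u,E)\le 2\,\cL(B_1,B_1^c)\,R^{n-\sigma}
+C\,R^n\int_{\R^n}\frac{u(y)^2}{(R+|y|)^{n+2s}}\,dy,
\]
where $C$ depends only on $n$ and $s$.
\end{theorem}

For $R=1$ this is \cite[Theorem~1.1]{DSV} with the additive constant made
explicit. Its dependence on $\sigma$ is not recorded there, but it cannot be
avoided (Remark~\ref{R}). The proof in~\cite{DSV} combines a first variation, a
Caccioppoli inequality, a glueing lemma for sets and a second comparison. Ours
uses one competitor and one pointwise inequality.
\medskip

The second theorem is set in the half-space
$\R^{n+1}_+=\{X=(x,z):z>0\}$. Let $\cB_r^+:=\{X\in\R^{n+1}_+:|X|<r\}$, and let
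$H^1_\alpha$ be the Sobolev space with weight $z^{1-2\alpha}$. The
$\alpha$-extension~\cite{CS} of a function $w$ is
\begin{equation}\label{ext}
\overline w(x,z):=
\int_{\R^n}\frac{c_{n,\alpha}\,z^{2\alpha}\,w(y)\,dy}
{(|x-y|^2+z^2)^{\frac{n+2\alpha}2}}
=\int_{\R^n}\frac{c_{n,\alpha}\,w(x-zy)\,dy}{(1+|y|^2)^{\frac{n+2\alpha}2}},
\end{equation}
where $c_{n,\alpha}$ gives the kernel unit mass. The extension of $(u,E)$ is
$(\overline u,U)$, where $\overline u$ is the $s$-extension of $u$ and $U$ is
the $\frac\sigma2$-extension of $\chi_E-\chi_{E^c}$. With the constant
$c_{n,s,\sigma}>0$ given in~\eqref{const}, we set
\[
d\mu:=z^{1-2s}\,dX,\qquad d\nu:=c_{n,s,\sigma}\,z^{1-\sigma}\,dX,
\]
\[
\cE_r(f,U):=\int_{\cB_r^+}|\nabla f|^2\,d\mu+\int_{\cB_r^+}|\nabla U|^2\,d\nu .
\]
An \emph{extended pair} in $\cB_R^+$ is a pair $(f,U)$ that belongs to
$H^1_s(\cB_r^+)\times H^1_{\sigma/2}(\cB_r^+)$ for all $r<R$, satisfies
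$|U|\le1$, and has traces on $\{z=0\}$ with
\begin{equation}\label{adm}
|U|=1\quad\text{and}\quad fU\ge0\qquad\text{a.e.\ in }B_R .
\end{equation}
It is \emph{minimizing} if $\cE_r(f,U)\le\cE_r(g,V)$ whenever $r<R$ and $(g,V)$
is an extended pair that agrees with $(f,U)$ outside $\cB_r^+$. This is the
notion of~\cite{DSV}: the bound $|U|\le1$ holds for extensions of sets, and
truncating a competitor $V$ at $\pm1$ does not increase its energy.

\begin{theorem}[Limits of minimizers]\label{T2}
Let $(f_m,U_m)$ be minimizing extended pairs in $\cB_R^+$. Suppose that
$f_m\to f$ uniformly in $\cB_R^+$ and $U_m\to U$ in $L^2(\cB_R^+,\nu)$.

Then $(f,U)$ is a minimizing extended pair in $\cB_R^+$ and, for every $r<R$,
\[
\nabla f_m\to\nabla f\ \text{ in }L^2(\cB_r^+,\mu),\qquad
\nabla U_m\to\nabla U\ \text{ in }L^2(\cB_r^+,\nu).
\]
In particular, each of the two terms of $\cE_r$ passes to the limit.
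\end{theorem}

Taking $R=2$ gives \cite[Theorem~1.2]{DSV}, where $f$ is also assumed to be
continuous. In~\cite{DSV} the convergence of the energies has to be proved
first, by means of $s$-harmonicity, Sard's lemma, integration by parts and the
compactness theory of~\cite{CRS}. It is then used to control the cost of
glueing in a thin annulus. The inequality of Lemma~\ref{glue} below has no such
cost, and it gives boundedness, minimality and strong convergence together.
\medskip

A \emph{minimizing cone} is a pair $(u,E)$, minimizing in every ball, with $u$
homogeneous of degree $\gamma$ and $tE=E$ for all $t>0$. As usual,
$0\in\partial E$ means that both $E$ and $E^c$ have positive measure in each
$B_r$.

\begin{theorem}[Existence of tangent cones]\label{T3}
Assume $\gamma>0$. Let $(u,E)$ be minimizing in $B_1$, with $0\in\partial E$
and $[u]_{C^\gamma(\R^n)}<\infty$. Then, along some sequence $r_k\to0$, we have
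$u_{r_k}\to u_0$ locally uniformly and $E_{r_k}\to E_0$ in
$L^1_{\rm loc}(\R^n)$, where $(u_0,E_0)$ is a minimizing cone.
\end{theorem}

\begin{theorem}[Flatness in the plane]\label{T4}
Let $n=2$ and let $(u,E)$ be minimizing in every ball. Then, up to a null set,
$E$ is a half-plane, $\varnothing$ or $\R^2$.
\end{theorem}

In \cite[Theorem~1.4]{DSV} it is further assumed that $u$ is continuous and
homogeneous of degree $\gamma$, and that $E$ is a finite union of closed
sectors other than $\varnothing$ and $\R^2$. By Theorem~\ref{T4}, such a set is
a half-plane. The proof in~\cite{DSV} passes through the extended problem and
the strong maximum principle. Ours stays in $\R^2$ and needs only
Theorem~\ref{T1}.

The localized translations in that proof are due to Savin and
Valdinoci~\cite{SV}. Their use without extension, through the interaction term
in~\eqref{sub}, is due to Cinti, Serra and Valdinoci~\cite{CiSV} for the
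perimeter alone. What we add is that this argument applies to pairs, and that
Theorem~\ref{T1} supplies the required energy growth for every entire minimizer.

\section{Additional results}

Theorem~\ref{T3} rests on the monotonicity formula \cite[Theorem~2.1]{DSV},
which we therefore prove as well.

\begin{theorem}[Weiss-type formula]\label{TM}
Let $(u,E)$ be minimizing in $B_R$, with extension $(\overline u,U)$. Then
\[
\Phi(r):=r^{\sigma-n}\,\cE_r(\overline u,U)
-\gamma\,r^{\sigma-n-1}\int_{\{|X|=r,\ z>0\}}z^{1-2s}\,\overline u^2\,d\mathcal H^n
\]
is nondecreasing in $(0,R)$. It is constant exactly when $\overline u$ and $U$
are homogeneous in $\cB_R^+$, of degrees $\gamma$ and $0$ respectively.
\end{theorem}

The proof is Weiss's comparison with the homogeneous extension of the boundary
values~\cite{W}; see also~\cite{V}, where one also finds the standard use of the
remainder term that we make in Section~\ref{S:blow}. The other auxiliary results
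in Section~2 of~\cite{DSV} are not needed and are not discussed here.

The devices in our glueing argument have precedents too. Interpolating with a
cutoff and invoking convexity is classical. Lowering a competitor by a small
constant is familiar from one-phase problems, see e.g.~\cite{DS}. A cutoff whose
trace is a characteristic function appears in \cite[Lemma~6.1]{DSV}, and
\eqref{phi} is a one-line substitute for it. The saving comes from combining
these devices so that the gradient of the minimizer appears on one side of the
inequality only.
\medskip

Section~\ref{S:pre} lists the linear facts that we quote. Section~\ref{S:ext}
relates the two notions of minimality and proves Theorem~\ref{TM}.
Section~\ref{S:glue} contains the glueing inequality.
Theorems~\ref{T1}--\ref{T4} are proved in Sections~\ref{S:en}--\ref{S:plane}.
Sections~\ref{S:en} and~\ref{S:plane} make no use of the extension.

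\section{Preliminaries}\label{S:pre}

If $\cD_\alpha(w,B_R)<\infty$, the inner integral in its definition is finite
for some $x\in B_R$. Since $|x-y|\le R+|y|$, it follows that
\begin{equation}\label{tail}
\int_{\R^n}\frac{w(y)^2}{(1+|y|)^{n+2\alpha}}\,dy<\infty .
\end{equation}
Thus \eqref{ext} converges. Also, two such functions that agree outside $B_R$
differ by an element of $H^\alpha(\R^n)$, so our competitors of finite energy
are those of~\cite{DSV}.

We quote three standard facts; see \cite[Theorem~7.1]{DPV} for the first, and
\cite{CS} and \cite[Section~2]{MPS} for the others. We write
\[
\langle w,\psi\rangle:=\iint_{\R^{2n}}
\frac{(w(x)-w(y))(\psi(x)-\psi(y))}{|x-y|^{n+2\alpha}}\,dx\,dy,
\qquad \kappa_\alpha:=\alpha\,c_{n,\alpha}.
\]
\begin{itemize}
\item[(a)] The embedding $H^\alpha(B_r)\subset L^2(B_r)$ is compact.
\item[(b)] Functions smooth up to the boundary are dense in
$H^1_\alpha(\cB_r^+)$. The trace on $\{z=0\}$, which is the limit along almost
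every vertical line, is compact from $H^1_\alpha(\cB_r^+)$ to $L^2(B_r)$ and
bounded from $H^1_\alpha(\R^{n+1}_+)$ to $H^\alpha(\R^n)$.
\item[(c)] Extensions solve
$\operatorname{div}(z^{1-2\alpha}\nabla\overline w)=0$. If
$w\in H^\alpha(\R^n)$, then $\overline w$ has trace $w$ and, for every
$W\in H^1_\alpha(\R^{n+1}_+)$ with trace $\psi$,
\begin{gather}
\int_{\R^{n+1}_+}z^{1-2\alpha}|\nabla\overline w|^2\,dX
=\kappa_\alpha\langle w,w\rangle,\label{iso}\\
\int_{\R^{n+1}_+}z^{1-2\alpha}\,\nabla\overline w\cdot\nabla W\,dX
=\kappa_\alpha\langle w,\psi\rangle.\label{green}
\end{gather}
\end{itemize}
Since $\cD_{\sigma/2}(\chi_E-\chi_{E^c},B_R)=8\Per(E,B_R)$, the constant that
makes $\cE$ correspond to $\kappa_s\cF$ is
\begin{equation}\label{const}
c_{n,s,\sigma}:=\frac{\kappa_s}{8\,\kappa_{\sigma/2}} .
\end{equation}

\section{The extended problem and proof of Theorem~\ref{TM}}\label{S:ext}

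The next statement is the form of \cite[Lemma~7.2]{CRS} and
\cite[Proposition~4.1]{DSV} that we need.

\begin{prop}\label{equiv}
Let $(u,E)$ be admissible, with extension $(\overline u,U)$.
\begin{itemize}
\item[(i)] If $(u,E)$ is minimizing in $B_R$, then $(\overline u,U)$ is a
minimizing extended pair in $\cB_R^+$.
\item[(ii)] If, for every $R$, $\cF_R(u,E)<\infty$ and $(\overline u,U)$ is
minimizing in $\cB_R^+$, then $(u,E)$ is minimizing in every ball.
\end{itemize}
\end{prop}

\begin{proof}
Let $\cD_\alpha(w,B_R)<\infty$ and $r<R$. Let $W\in H^1_\alpha(\R^{n+1}_+)$
vanish outside $\cB_r^+$ and have trace $\psi$. We claim that
$\overline w\in H^1_\alpha(\cB_r^+)$, with trace $w$, and that \eqref{green}
still holds. If $\zeta\in C_c^\infty(B_R)$ equals $1$ near $\overline{B_r}$,
then (c) applies to $\zeta w\in H^\alpha(\R^n)$. So we may assume that $w=0$
near $\overline{B_r}$. Then \eqref{ext} gives $\overline w=z^{2\alpha}k$, with
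$k$ smooth on $\overline{\cB_r^+}$. Hence
$\overline w\in H^1_\alpha(\cB_r^+)$ with zero trace, and the divergence-free
field $z^{1-2\alpha}\nabla\overline w=z\nabla k+2\alpha k\,e_{n+1}$ is smooth up
to $\{z=0\}$. Integrating by parts, the left side of~\eqref{green} equals
\[
-2\alpha\int_{B_r}k(x,0)\,\psi(x)\,dx
=-2\kappa_\alpha\iint_{\R^{2n}}\frac{\psi(x)\,w(y)}{|x-y|^{n+2\alpha}}\,dx\,dy
=\kappa_\alpha\langle w,\psi\rangle,
\]
which proves the claim. Expanding the squares, we obtain
\begin{equation}\label{diff}
\begin{split}
&\int_{\cB_r^+}z^{1-2\alpha}
\big(|\nabla(\overline w+W)|^2-|\nabla\overline w|^2\big)\,dX\\
&\qquad=\kappa_\alpha\big(\cD_\alpha(w+\psi,B_R)-\cD_\alpha(w,B_R)\big)+\Lambda(W),
\end{split}
\end{equation}
where
$\Lambda(W):=\int z^{1-2\alpha}|\nabla W|^2\,dX-\kappa_\alpha\langle\psi,\psi\rangle$.
By (c) applied to $\psi$,
\[
\Lambda(W)=\int_{\R^{n+1}_+}z^{1-2\alpha}|\nabla(W-\overline\psi)|^2\,dX\ge0 .
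\]

Use \eqref{diff} for $(w,\alpha)=(u,s)$ and for
$(w,\alpha)=(\chi_E-\chi_{E^c},\sigma/2)$. It shows that an extended competitor
changes $\cE_r$ by $\kappa_s$ times the change that its trace produces in
$\cF_R$, plus two nonnegative terms. This proves~(i).

For (ii), it suffices to make $\Lambda(W)$ arbitrarily small for a prescribed
compactly supported $\psi\in H^\alpha(\R^n)$, since now $r$ can be as large as
we like. Take $W_L:=\min\{1,(2-|X|/L)_+\}\,\overline\psi$. As
$|\overline\psi(X)|\le C|X|^{-n}$ for large $|X|$, the term of $\nabla W_L$ that
contains the gradient of the cutoff has squared weighted norm
$O(L^{-n-2\alpha})$. By~\eqref{iso}, $\Lambda(W_L)\to0$ as $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM}]
Let $S$ be the upper unit hemisphere, and let $\mu_S$ and $\nu_S$ be the surface
measure on $S$ multiplied by the weights of $\mu$ and $\nu$. For $\theta\in S$
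put $p_r(\theta):=r^{-\gamma}\overline u(r\theta)$ and
$q_r(\theta):=U(r\theta)$, and define
\begin{align*}
H(r)&:=\int_S p_r^2\,d\mu_S,\\
A(r)&:=\int_S\big(|\nabla_\theta p_r|^2+\gamma^2p_r^2\big)\,d\mu_S
+\int_S|\nabla_\theta q_r|^2\,d\nu_S,\\
D(r)&:=\int_S|r\,\partial_rp_r|^2\,d\mu_S+\int_S|r\,\partial_rq_r|^2\,d\nu_S .
\end{align*}
Write $\cE_r=\cE_r(\overline u,U)$. Then $\Phi=r^{\sigma-n}\cE_r-\gamma H$ is
locally absolutely continuous, and polar coordinates give, for a.e.\ $r$,
\begin{equation}\label{polar}
\frac{d}{dr}\,\cE_r=r^{n-\sigma-1}\big(A+\gamma\,rH'+D\big).
\end{equation}

Replace $(\overline u,U)$ in $\cB_r^+$ by
$\big(|X|^\gamma p_r(X/|X|),\,q_r(X/|X|)\big)$. For a.e.\ $r$ this is a
competitor: by (b) and Fubini's theorem, $A(r)$ is finite and the traces of
$p_r,q_r$ on the equator satisfy the conditions in~\eqref{adm}. Its energy in
$\cB_r^+$ is $r^{n-\sigma}A(r)/(n-\sigma)$. So Proposition~\ref{equiv}(i) gives
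$(n-\sigma)\,r^{\sigma-n}\cE_r\le A(r)$, and by~\eqref{polar}
\begin{equation}\label{weiss}
r\,\Phi'(r)=A(r)+D(r)-(n-\sigma)\,r^{\sigma-n}\cE_r\ \ge\ D(r)\ \ge\ 0 .
\end{equation}
If $\Phi$ is constant, then $D=0$, that is, $p_r$ and $q_r$ do not depend on
$r$. Conversely, in that case $A$ and $H$ are constant, and so is $\Phi$
by~\eqref{polar}.
\end{proof}

\section{A glueing inequality}\label{S:glue}

Fix $0<r<\rho<R$. Let $\eta$ be a Lipschitz function with values in $[0,1]$,
equal to $1$ in $\cB_\rho^+$ and to $0$ for $|X|\ge(\rho+R)/2$. Let
\begin{equation}\label{phi}
\phi(X):=\min\Big\{1,\ \frac{M\,(\rho-|X|)_+}{z}\Big\},\qquad
M:=\frac r{\rho-r}.
\end{equation}
Then $\phi=1$ in $\cB_r^+$, $\phi=0$ outside $\cB_\rho^+$, and the trace of
$\phi$ is $\chi_{B_\rho}$. Moreover $|\nabla\phi|\le(M+1)/z$, and $\nabla\phi$
vanishes a.e.\ outside $\{0<\rho-|X|<z/M\}$. The section of this set at height
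$z$ lies in $\{\rho-z-z/M<|x|<\rho\}$, which has measure at most $Cz$. Therefore
\begin{equation}\label{phien}
\int|\nabla\phi|^2\,d\nu\le C\int_0^\rho z^{-\sigma}\,dz<\infty .
\end{equation}
We denote by $\|\cdot\|_\mu$ and $\|\cdot\|_\nu$ the norms of
$L^2(\cB_R^+,\mu)$ and $L^2(\cB_R^+,\nu)$.

\begin{lemma}\label{glue}
Let $(f,U)$ and $(g,V)$ be extended pairs in $\cB_R^+$. Suppose that $(f,U)$ is
minimizing and that the traces satisfy $gU\ge0$ a.e.\ in $B_R\setminus B_\rho$.
Then
\[
\|\eta\nabla f\|_\mu^2+\|\phi\nabla U\|_\nu^2\le
\|\eta\nabla g+2(g-f)\nabla\eta\|_\mu^2
+\|\phi\nabla V+2(V-U)\nabla\phi\|_\nu^2 .
\]
\end{lemma}

\begin{proof}
Let $\tilde f:=(1-\eta^2)f+\eta^2g$ and $\tilde U:=(1-\phi^2)U+\phi^2V$. These
have locally finite energy, by~\eqref{phien}, and $|\tilde U|\le1$. On $B_\rho$
their traces are those of $g$ and $V$. On $B_R\setminus B_\rho$ we have
$\tilde U=U$ and $\tilde fU\ge0$. So $(\tilde f,\tilde U)$ is a competitor for
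$(f,U)$. Now
\[
\nabla\tilde f=(1-\eta^2)\,\nabla f+\eta\,\big(\eta\nabla g+2(g-f)\nabla\eta\big),
\]
and the Cauchy--Schwarz inequality with the unit vector
$(\sqrt{1-\eta^2},\eta)$ gives
\[
|\nabla\tilde f|^2\le(1-\eta^2)\,|\nabla f|^2+|\eta\nabla g+2(g-f)\nabla\eta|^2 .
\]
The same holds with $\tilde U,U,V,\phi$ in place of $\tilde f,f,g,\eta$. Insert
both inequalities in $\cE_t(f,U)\le\cE_t(\tilde f,\tilde U)$, where
$t=(\rho+R)/2$.
\end{proof}

\section{A single competitor and proof of Theorem~\ref{T1}}\label{S:en}

The argument is the nonlocal counterpart of Lemma~\ref{glue} with $(g,V)=(0,1)$.

\begin{proof}[Proof of Theorem~\ref{T1}]
By~\eqref{scal} we may take $R=1$. Let
\[
\eta(x):=\min\{1,(2-|x|)_+\},\qquad v:=(1-\eta^2)\,u,\qquad F:=E\cup B_1 .
\]
The pair $(v,F)$ is admissible, since $v=0$ in $B_1$, and it agrees with $(u,E)$
outside $B_2$. As $F=E$ outside $B_1$,
\begin{equation}\label{per}
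\begin{split}
\Per(F,B_2)-\Per(E,B_2)&=\Per(F,B_1)-\Per(E,B_1)\\
&\le\cL(B_1,B_1^c)-\Per(E,B_1).
\end{split}
\end{equation}

Given $x,y$, write $\delta w:=w(x)-w(y)$,
$\lambda:=\frac12\big(\eta(x)^2+\eta(y)^2\big)$ and
$\tau:=\frac12\big(\eta(x)+\eta(y)\big)$. Then
\[
\delta v=(1-\lambda)\,\delta u-\tau\,\big(u(x)+u(y)\big)\,\delta\eta .
\]
Since $(1-\lambda)+\tau^2\le1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{point}
(\delta v)^2\le(1-\lambda)\,(\delta u)^2+\big(u(x)+u(y)\big)^2(\delta\eta)^2 .
\end{equation}
Insert \eqref{per} and~\eqref{point} in $\cF_2(u,E)\le\cF_2(v,F)$. As
$\lambda\ge\frac12$ when $x$ or $y$ lies in $B_1$, we get
\[
\tfrac12\,\cD_s(u,B_1)+\Per(E,B_1)\le\cL(B_1,B_1^c)
+4\int_{\R^n}u(y)^2\int_{\R^n}\frac{(\delta\eta)^2}{|x-y|^{n+2s}}\,dx\,dy .
\]
The inner integral is at most $C(n,s)(1+|y|)^{-n-2s}$. Indeed, for $|y|\le4$ we
use $|\delta\eta|\le\min\{1,|x-y|\}$, while for $|y|>4$ only the points
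$x\in B_2$ contribute.
\end{proof}

\begin{rem}\label{R}
The additive constant must depend on $\sigma$. A minimizer in $B_2$ with
exterior datum $(0,\{x_n>0\})$ has $u\equiv0$. Each point of $B_1$ interacts
with one of the two halves of $B_2^c$, so $\Per(E,B_1)\ge c(n)/\sigma$.
\end{rem}

\section{Passage to the limit and proof of Theorem~\ref{T2}}\label{S:conv}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $r<\rho<R$ and take $\eta,\phi$ as in Section~\ref{S:glue}.
Lemma~\ref{glue} with $(g,V)=(0,1)$ gives
\[
\cE_r(f_m,U_m)\le4\,\|f_m\nabla\eta\|_\mu^2+16\,\|\nabla\phi\|_\nu^2,
\]
which is bounded in $m$. Hence $(f_m,U_m)\to(f,U)$ weakly in
$H^1_s(\cB_r^+)\times H^1_{\sigma/2}(\cB_r^+)$, for every $r<R$. By (b) the
traces converge in $L^2(B_r)$, so $(f,U)$ is an extended pair.

Let $(g,V)$ be an extended pair that agrees with $(f,U)$ outside $\cB_r^+$. Set
\[
\eps_m:=\|f_m-f\|_{L^\infty(\cB_R^+)},\qquad
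g_m:=(g-\eps_m)_+-(-g-\eps_m)_+ .
\]
Wherever $g_m\ne0$, it has the sign of $g$, so $(g_m,V)$ is an extended pair.
At a.e.\ point of $B_R\setminus B_\rho$ where $g_m\neq0$ we have $f=g$ and
$|f|>\eps_m$. There $f_m$, and hence $U_m$, has the sign of $g_m$. Thus
Lemma~\ref{glue} applies to $(f_m,U_m)$ and $(g_m,V)$.

On the right side of the resulting inequality, $|\nabla g_m|\le|\nabla g|$.
Since $\nabla\eta$ and $\nabla\phi$ vanish in $\cB_r^+$, we also have
\[
|(g_m-f_m)\nabla\eta|\le2\eps_m|\nabla\eta|,\qquad
\|(V-U_m)\nabla\phi\|_\nu=\|(U-U_m)\nabla\phi\|_\nu\to0,
\]
the limit following from \eqref{phien} and dominated convergence. Therefore
\begin{equation}\label{limsup}
\limsup_{m\to\infty}\big(\|\eta\nabla f_m\|_\mu^2+\|\phi\nabla U_m\|_\nu^2\big)
\le\|\eta\nabla g\|_\mu^2+\|\phi\nabla V\|_\nu^2 .
\end{equation}

By weak lower semicontinuity, the left side is at least
$\|\eta\nabla f\|_\mu^2+\|\phi\nabla U\|_\nu^2$. Cancelling the common
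contributions from outside $\cB_r^+$, we find $\cE_r(f,U)\le\cE_r(g,V)$. So
$(f,U)$ is minimizing. Finally, \eqref{limsup} with $(g,V)=(f,U)$ shows that
the weak convergence of $(\eta\nabla f_m,\phi\nabla U_m)$ is strong.
\end{proof}

\section{Homogeneity of the limits and proof of Theorem~\ref{T3}}\label{S:blow}

\begin{proof}[Proof of Theorem~\ref{T3}]
\emph{Compactness.} Since $u$ is continuous and $0\in\partial E$, we have
$u(0)=0$. So the functions $u_r$ vanish at the origin and have the same
$C^\gamma$ seminorm, and $|u_r(x)|\le C|x|^\gamma$. As $\gamma<s$,
Theorem~\ref{T1} bounds $\cF_R(u_r,E_r)$ uniformly in $r\le1/(2R)$, for each
$R$. By the Arzel\`a--Ascoli theorem and (a), there is a sequence $r_k\to0$ such
that $u_{r_k}\to u_0$ locally uniformly and $\chi_{E_{r_k}}\to\chi_{E_0}$ a.e.\
and in $L^1_{\rm loc}$. The pair $(u_0,E_0)$ is admissible, and
$\cF_R(u_0,E_0)<\infty$ for every $R$ by Fatou's lemma.

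\emph{Minimality.} By the second formula in~\eqref{ext}, the extension of
$(u_r,E_r)$ is given by $\overline u_r(X)=r^{-\gamma}\overline u(rX)$ and
$U_r(X)=U(rX)$. Since $\gamma<2s$, the same formula shows that the
$\overline u_r$ have uniformly bounded $C^\gamma$ seminorms, and
$\overline u_r(0)=0$. By dominated convergence, $(\overline u_{r_k},U_{r_k})$
converges at every point of $\R^{n+1}_+$ to the extension $(\overline u_0,U_0)$
of $(u_0,E_0)$. On bounded sets the first component converges uniformly, by
equicontinuity, and the second converges in $L^2(\nu)$.
Proposition~\ref{equiv}(i), Theorem~\ref{T2} and Proposition~\ref{equiv}(ii),
in this order, show that $(u_0,E_0)$ is minimizing in every ball.

\emph{Homogeneity.} We use the notation of the proof of Theorem~\ref{TM}. The
function $p_r$ is the restriction of $\overline u_r$ to $S$, so $H$ is bounded
and $\Phi\ge-\gamma H$ is bounded below. By~\eqref{weiss},
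$\int_0^{1/2}D(t)\,dt/t<\infty$. Fix $0<a<b$. In the norm of
$L^2(\mu_S)\times L^2(\nu_S)$,
\[
\big\|(p_{br},q_{br})-(p_{ar},q_{ar})\big\|^2
\le\Big(\int_{ar}^{br}\sqrt{D(t)}\,\frac{dt}t\Big)^2
\le\log\frac ba\,\int_0^{br}D(t)\,\frac{dt}t ,
\]
which tends to $0$ with $r$. On the other hand, for every $t>0$,
\[
\big(p_{tr_k}(\theta),q_{tr_k}(\theta)\big)\to
\big(t^{-\gamma}\overline u_0(t\theta),\,U_0(t\theta)\big).
\]
So the last expression does not depend on $t$. Taking traces, $u_0$ is
homogeneous of degree $\gamma$ and $tE_0=E_0$ up to a null set, for each $t>0$.
The equality is exact once $E_0$ is replaced by its set of points of density
one.
\end{proof}

\section{Entire minimizers in the plane and proof of Theorem~\ref{T4}}
\label{S:plane}

\begin{proof}[Proof of Theorem~\ref{T4}]
By Theorem~\ref{T1}, \eqref{tail} and dominated convergence,
\begin{equation}\label{growth}
R^{-2}\cF_R(u,E)\le CR^{-\sigma}
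+C\int_{\R^2}\frac{u(y)^2\,dy}{(R+|y|)^{2+2s}}\to0
\qquad\text{as }R\to\infty .
\end{equation}
Fix $h\in\R^2$. We show that one of the sets $E$ and $E+h$ contains the other,
up to a null set.

Take $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ in $B_{1/2}$, and let
$\zeta_R(x):=\zeta(x/R)$. For large $R$, the maps $T_\pm(x):=x\pm\zeta_R(x)h$
are diffeomorphisms of $\R^2$ equal to the identity outside $B_R$. So
$(u_\pm,E_\pm):=(u\circ T_\pm^{-1},T_\pm(E))$ are competitors in $B_R$. To
compute their energies, we change variables by $T_\pm$. This multiplies the
kernel $|x-y|^{-2-\beta}$, where $\beta=2s$ or $\beta=\sigma$, by
\[
J_\pm=\Big|\frac{x-y}{|x-y|}\pm\frac{\zeta_R(x)-\zeta_R(y)}{|x-y|}\,h\Big|^{-2-\beta}
\big(1\pm h\cdot\nabla\zeta_R(x)\big)\big(1\pm h\cdot\nabla\zeta_R(y)\big).
\]
The three terms that follow a sign $\pm$ are $O(1/R)$, uniformly in $x$ and $y$.
Their first order contributions cancel in the sum, so $J_++J_-\le2+CR^{-2}$.
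Hence
\[
\cF_R(u_+,E_+)+\cF_R(u_-,E_-)\le(2+CR^{-2})\,\cF_R(u,E).
\]
Since $\cF_R(u_-,E_-)\ge\cF_R(u,E)$, we obtain
\begin{equation}\label{excess}
\cF_R(u_+,E_+)-\cF_R(u,E)\le CR^{-2}\,\cF_R(u,E).
\end{equation}

Next, write $\wedge$ and $\vee$ for minimum and maximum. For real numbers,
\[
(a\wedge a'-b\wedge b')^2+(a\vee a'-b\vee b')^2
=(a-b)^2+(a'-b')^2-2\big[(a-a')(b'-b)\big]_+ .
\]
We apply this to the values at $x$ and $y$ of $u,u_+$, dropping the last term,
and to those of $\chi_E,\chi_{E_+}$, keeping it. The result is
\begin{equation}\label{sub}
\begin{split}
&\cF_R(u\wedge u_+,E\cap E_+)+\cF_R(u\vee u_+,E\cup E_+)\\
&\qquad\le\cF_R(u,E)+\cF_R(u_+,E_+)-2\,\cL(E\setminus E_+,E_+\setminus E).
\end{split}
\end{equation}
Both pairs on the left are admissible and agree with $(u,E)$ outside $B_R$, so
the left side is at least $2\cF_R(u,E)$. By \eqref{excess} and~\eqref{growth},
\[
\cL(E\setminus E_+,E_+\setminus E)\to0\qquad\text{as }R\to\infty .
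\]
For large $R$, the set $E_+$ coincides with $E+h$ in $B_{R/4}$. Hence, by
Fatou's lemma, $\cL\big(E\setminus(E+h),(E+h)\setminus E\big)=0$, and one of
these two sets is null.

To conclude, let $\cC:=\{h\in\R^2:|(E+h)\setminus E|=0\}$. This set is closed
and stable under addition, and we have just proved that $\cC\cup(-\cC)=\R^2$.
If $h\in\cC$, then $h/2\in\cC$, for otherwise $-h/2\in\cC$ and
$h/2=h+(-h/2)\in\cC$. So $\cC$ is a closed convex cone. It is therefore either
$\R^2$ or a subset of a half-plane $\{h\cdot e\ge0\}$, and in the second case
it fills that half-plane, because $\cC\cup(-\cC)=\R^2$. In both cases
$\cC\supseteq\{h\cdot e\ge0\}$ for some unit vector $e$. Thus $\chi_E$ agrees
a.e.\ with a nondecreasing function of $x\cdot e$, which proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} H. W. Alt, L. Caffarelli and A. Friedman,
\emph{Variational problems with two phases and their free boundaries},
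Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{ACKS} I. Athanasopoulos, L. Caffarelli, C. Kenig and S. Salsa,
\emph{An area-Dirichlet integral minimization problem},
Comm. Pure Appl. Math. 54 (2001), 479--499.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin,
\emph{Nonlocal minimal surfaces},
Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{CSV} L. Caffarelli, O. Savin and E. Valdinoci,
\emph{Minimization of a fractional perimeter-Dirichlet integral functional},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015), 901--924.

\bibitem{CS} L. Caffarelli and L. Silvestre,
\emph{An extension problem related to the fractional Laplacian},
Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{CiSV} E. Cinti, J. Serra and E. Valdinoci,
\emph{Quantitative flatness results and $BV$-estimates for stable nonlocal
minimal surfaces}, J. Differential Geom. 112 (2019), 447--504.

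\bibitem{DS} D. De Silva and O. Savin,
\emph{Regularity of Lipschitz free boundaries for the thin one-phase problem},
J. Eur. Math. Soc. 17 (2015), 1293--1326.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci,
\emph{Hitchhiker's guide to the fractional Sobolev spaces},
Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{DSV} S. Dipierro, O. Savin and E. Valdinoci,
\emph{A nonlocal free boundary problem},
SIAM J. Math. Anal. 47 (2015), 4559--4605. Numbering as in arXiv:1411.7971.

\bibitem{DV} S. Dipierro and E. Valdinoci,
\emph{Continuity and density results for a one-phase nonlocal free boundary
problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1387--1428.

\bibitem{L} L. Lombardini,
\emph{Minimization problems involving nonlocal functionals: nonlocal minimal
surfaces and a free boundary problem}, Ph.D. thesis, arXiv:1811.09746.

\bibitem{MPS} V. Millot, M. Pegon and A. Schikorra,
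\emph{Partial regularity for fractional harmonic maps into spheres},
Arch. Ration. Mech. Anal. 242 (2021), 747--825.

\bibitem{SV} O. Savin and E. Valdinoci,
\emph{Regularity of nonlocal minimal cones in dimension 2},
Calc. Var. Partial Differential Equations 48 (2013), 33--39.

\bibitem{V} B. Velichkov,
\emph{Regularity of the one-phase free boundaries},
Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

\bibitem{W} G. S. Weiss,
\emph{Partial regularity for a minimum problem with free boundary},
J. Geom. Anal. 9 (1999), 317--326.

\end{thebibliography}

\end{document}
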